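\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\szc}{\mathrm{Sz}(\T)}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Entropy bound for universality limits]{A short proof of the entropy bound\\ for universality limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k_{\mu,n}$ be the $n$-th polynomial reproducing kernel of a Szeg\H{o} measure $\mu$ on the unit circle. R.~Bessonov showed that the distance from the normalized kernel to its counterpart for the Lebesgue measure is controlled, at scale $1/n$, by the square root of the entropy function of $\mu$. We give a short proof of this theorem, with explicit constants. It rests on Cauchy's formula and the maximum principle, and uses no theory of orthogonal polynomials.
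\end{abstract}

\maketitle

\section{Introduction}
Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the Lebesgue measure on $\T$ of total mass one. The Szeg\H{o} class $\szc$ consists of probability measures $\mu = w\,dm + \mu_s$ on $\T$, with $\mu_s$ singular, for which $\log w \in L^1(m)$. Polynomials of degree less than $n$ form a subspace $\mathcal P_n$ of $L^2(\mu)$. Its reproducing kernel $k_{\mu,n}$ is determined by the conditions
$$
k_{\mu,n}(\cdot, y) \in \mathcal P_n, \qquad \int_\T p(\xi)\,\ov{k_{\mu,n}(\xi, y)}\,d\mu(\xi) = p(y), \qquad p \in \mathcal P_n,\quad y \in \C.
$$
For instance, $k_{m,n}(z,y) = \sum_{j=0}^{n-1}(z\bar y)^j$. Universality at a point $\zeta \in \T$ means that the difference
\begin{equation}\label{eqR}
R_n(z_1,z_2) = \frac{k_{\mu,n}(z_1,z_2)}{k_{\mu,n}(\zeta,\zeta)} - \frac{1 - \ov{z_2}^{\,n} z_1^n}{n(1 - \ov{z_2}z_1)}
\end{equation}
tends to zero as $n \to \infty$, uniformly for $z_1$, $z_2$ within distance $O(1/n)$ of $\zeta$.

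\medskip

For $\mu \in \szc$ this happens at almost every $\zeta$. One can see it by combining the asymptotics of $k_{\mu,n}$ on the diagonal, which go back to A.~M\'at\'e, P.~Nevai, and V.~Totik \cite{MNT}, with the comparison method of D.~Lubinsky \cite{Lub}. Wider classes of measures were treated by E.~Findley \cite{Fin} and by B.~Eichinger, M.~Luki\'c, and B.~Simanek \cite{ELS}. A rate of convergence was obtained by R.~Bessonov \cite{Bes}. It is expressed through the entropy function
$$
\K_\mu(z) = \log P(\mu,z) - P(\log w\,dm, z), \qquad z \in \D,
$$
where
$$
P(\sigma, z) = \int_\T \frac{1-|z|^2}{|1-\bar\xi z|^2}\,d\sigma(\xi)
$$
is the Poisson integral of a measure $\sigma$. One has $\K_\mu \ge 0$, and by Fatou's theorem the radial limits of $\K_\mu$ vanish almost everywhere. Write $B(\zeta,t)$ for the closed disk with center $\zeta$ and radius $t$. Here is the main result of \cite{Bes}.

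\begin{Thm}[Bessonov]\label{t1}
There is an absolute constant $c$, and for each $A \ge 1$ there is $\eps_0 = \eps_0(A) > 0$, with the following property. Suppose that $\mu \in \szc$, $\zeta \in \T$, $n \ge 10A$, and $\K_\mu(\rho\zeta) \le \eps_0$ whenever $1 - A/n \le \rho < 1$. Then for all $z_1, z_2 \in B(\zeta, A/n)$ we have
\begin{equation}\label{eqmain}
|R_n(z_1,z_2)| \le c\,e^{4A}\sup_{\rho \in [1-\delta,1)}\sqrt{\K_\mu(\rho\zeta)}, \qquad \delta = \max_{j=1,2}|z_j - \zeta|.
\end{equation}
\end{Thm}

The purpose of this note is to give a simpler proof of Theorem \ref{t1}. Since $R_n(\zeta,\zeta) = 0$, we always assume that $\delta > 0$. The argument yields slightly more than stated. With $\eps_0 = (150e^{2A})^{-2}$, the single inequality $\K_\mu((1-A/n)\zeta) \le \eps_0$ implies
\begin{equation}\label{eqstrong}
|R_n(z_1,z_2)| \le 600\,e^{4A}\sqrt{\frac{n\delta}{A}\,\K_\mu\bigl((1-\delta)\zeta\bigr)}, \qquad z_1, z_2 \in B(\zeta, A/n).
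\end{equation}
This contains \eqref{eqmain}, because $n\delta \le A$.

\medskip

The proof in \cite{Bes} starts from the Christoffel--Darboux formula and from an entropy inequality for modified orthogonal polynomials, which R.~Bessonov and S.~Denisov \cite{BD} derived using Schur's algorithm. The polynomials and the associated Blaschke products are then estimated on a contour that crosses $\T$ and is selected by means of the Hardy--Littlewood maximal theorem. One also has to know that the polynomials have no zeroes near $\zeta$; this step was supplied by R.~Bessonov and A.~Nicolau in \cite[Section 3]{BN}.

\medskip

We need none of these tools. Instead, we work with the difference of the two kernels. Inside $\D$ it is estimated by one application of the Cauchy--Schwarz inequality (Lemma \ref{l2}). As the difference is a polynomial, reflection in the circle $|z| = 1 - A/n$ carries the estimate over to the whole disk $B(\zeta, A/n)$ (Lemma \ref{l3}).

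\medskip

Several ingredients have antecedents. Lemma \ref{l1} is a variant of the computation in \cite[Lemma 2.3]{Bes}, made for the Szeg\H{o} function of $\mu$ in place of the reciprocal of a polynomial. Multiplying a polynomial by the Szeg\H{o} function in order to use $H^2$ estimates is the approach of \cite{MNT}. Pairing the kernels of two measures is the basis of \cite{Lub}. M.~Alexis, G.~Mnatsakanyan, and C.~Thiele \cite[Theorem 1]{AMT} used such a pairing to obtain quantitative universality for a class of complex measures whose orthogonal polynomials are uniformly bounded on $\T$, a property that general Szeg\H{o} measures lack. Lemma \ref{l3} is a weighted form of the classical Bernstein--Walsh argument. A different passage from $\D$ to $\T$, valid for zero-free polynomials, was used in \cite{B21} to bound $k_{\mu,n}(\zeta,\zeta)$ with an error of order $\K_\mu^{1/4}$.

\section{Proof of Theorem \ref{t1}}
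Fix $\mu = w\,dm + \mu_s \in \szc$ and let $D_\mu$ be its Szeg\H{o} function. This is an outer function in the Hardy space $H^2$ such that
\begin{equation}\label{eqD}
|D_\mu|^2 = w \ \text{ a.e. on } \T, \qquad \log|D_\mu(z)|^2 = P(\log w\,dm, z), \quad z \in \D.
\end{equation}
Recall that every function in $H^2$ is both the Cauchy and the Poisson integral of its boundary values. For these facts see \cite[Chapter II]{Gar}. We will use Harnack's inequality in the form
\begin{equation}\label{eqH}
P(\sigma, a) \le \frac{1-|a|}{1-|b|}\left(1 + \frac{|a-b|}{1-|a|}\right)^2 P(\sigma, b), \qquad |a| \le |b| < 1, \quad \sigma \ge 0.
\end{equation}
To check it, compare the two Poisson kernels using $|\xi - b| \le |\xi - a| + |a-b|$ and $|\xi - a| \ge 1 - |a|$.

\medskip

For $\gamma \in \C$, consider the nonnegative harmonic function
$$
U_\gamma(z) = P\bigl(|1 - \gamma D_\mu|^2\,dm + |\gamma|^2\mu_s,\; z\bigr), \qquad z \in \D.
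$$

\begin{Lem}\label{l1}
For each $z \in \D$ we have $\min_{\gamma \in \C} U_\gamma(z) = 1 - e^{-\K_\mu(z)}$, and the minimum is attained at a nonzero $\gamma$.
\end{Lem}
\begin{proof}
Expanding the square gives $U_\gamma(z) = 1 - 2\operatorname{Re}(\gamma D_\mu(z)) + |\gamma|^2P(\mu,z)$. This is smallest for $\gamma = \ov{D_\mu(z)}/P(\mu,z) \neq 0$, when it equals $1 - |D_\mu(z)|^2/P(\mu,z)$. Now apply \eqref{eqD}.
\end{proof}

In the next two lemmas, $\gamma \neq 0$ and $n \ge 1$ are arbitrary. Put
$$
D = \gamma D_\mu, \qquad U = U_\gamma, \qquad \nu = |\gamma|^2\mu = |D|^2\,dm + \nu_s.
$$
The reproducing kernel of $\mathcal P_n$ in $L^2(\nu)$ is $k = |\gamma|^{-2}k_{\mu,n}$, so $k_{\mu,n}$ may be replaced by $k$ in \eqref{eqR}. We are going to estimate
$$
E(z,y) = k(z,y) - k_{m,n}(z,y).
$$
Set $N(z) = \max(1,|z|)^n$. Then
\begin{equation}\label{eqtriv}
|k_{m,n}(z,y)| \le nN(z)N(y) \ \text{ on } \C\times\C, \qquad |1 - D|^2 \le U \ \text{ in } \D,
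\end{equation}
the latter by the Poisson formula for $1-D$ and the Cauchy--Schwarz inequality.

\begin{Lem}\label{l2}
If $|z| \le 1 - 1/n$ and $y \in \C$, then
$$
|D(z)E(z,y)| \le \Bigl(2\sqrt{n\,k(y,y)} + nN(y)\Bigr)\sqrt{U(z)}.
$$
\end{Lem}
\begin{proof}
Let $p = k(\cdot,y)$, so that $\|p\|_{L^2(\nu)}^2 = k(y,y)$. We have three identities, with integration in the variable $\xi$:
\begin{align*}
D(z)p(z) &= \int_\T \frac{pD}{1 - z\bar\xi}\,dm,\\
0 &= \int_\T \frac{(z\bar\xi)^n\,p\ov{D}}{1 - z\bar\xi}\,dm,\\
k_{m,n}(z,y) &= \int_\T \frac{(1 - (z\bar\xi)^n)\,p}{1 - z\bar\xi}\,d\nu.
\end{align*}
The first is Cauchy's formula. The second holds because $\bar\xi^{\,n}p$ has only negative frequencies, while $\ov{D}/(1 - z\bar\xi)$ has no positive ones. The third is the complex conjugate of the reproducing formula $(k_{m,n}(\cdot,z),p)_{L^2(\nu)} = k_{m,n}(y,z)$. Subtracting the last two identities from the first, we get
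\begin{align*}
D(z)p(z) - k_{m,n}(z,y) ={}& \int_\T p\,\frac{D(1-\ov{D}) - (z\bar\xi)^n\,\ov{D}(1-D)}{1 - z\bar\xi}\,dm\\
&- \int_\T p\,\frac{1 - (z\bar\xi)^n}{1 - z\bar\xi}\,d\nu_s.
\end{align*}
The moduli of the two numerators are at most $2|D|\,|1-D|$ and $2$, respectively. By the Cauchy--Schwarz inequality,
\begin{align*}
|D(z)p(z) - k_{m,n}(z,y)|^2
&\le 4\int_\T |p|^2\,d\nu \cdot \int_\T \frac{|1-D|^2\,dm + d\nu_s}{|1 - z\bar\xi|^2}\\
&= \frac{4k(y,y)U(z)}{1-|z|^2} \le 4n\,k(y,y)U(z).
\end{align*}
Finally, $D(z)E(z,y)$ differs from $D(z)p(z) - k_{m,n}(z,y)$ by $(1-D(z))k_{m,n}(z,y)$. By \eqref{eqtriv}, the modulus of this term is at most $nN(y)\sqrt{U(z)}$.
\end{proof}

\begin{Lem}\label{l3}
Let $0<r<1$, $M \ge 0$, and let $q \in \mathcal P_n$ satisfy $|Dq| \le M\sqrt{U}$ on the circle $r\T$. Then
$$
|D(z^*)q(z)| \le M\,(|z|/r)^n\sqrt{U(z^*)}, \qquad |z| \ge r, \quad z^* = r^2/\bar z.
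$$
\end{Lem}
\begin{proof}
The polynomial $q^*(u) = (u/r)^n\,\ov{q(r^2/\bar u)}$ has the same modulus as $q$ on $r\T$. Thus the function $|Dq^*|^2 - M^2U$, which is subharmonic in $\D$, is nonpositive on $r\T$. By the maximum principle it is nonpositive at $z^*$, where $|q^*(z^*)| = (r/|z|)^n|q(z)|$.
\end{proof}

\medskip

\noindent{\bf Proof of Theorem \ref{t1}.} We prove \eqref{eqstrong}. Put
$$
t = A/n, \qquad r = 1-t, \qquad \lambda = r\zeta, \qquad \eta = 1 - e^{-\K_\mu(\lambda)}, \qquad \theta = 25e^{2A}\sqrt{\eta}.
$$
By assumption, $\eta \le \K_\mu(\lambda) \le (150e^{2A})^{-2}$, so $\theta \le 1/6$. Since $1/n \le t \le 1/10$, we have $r \le 1 - 1/n$ and $r^{-n} \le e^{2A}$. Use Lemma \ref{l1} to choose $\gamma \ne 0$ with $U(\lambda) = \eta$.

\medskip

Let $z, y \in B(\zeta,t)$. Then $|z| \ge r$, and the point $z^* = r^2/\bar z$ satisfies
$$
|z^* - \lambda| = \frac{r}{|z|}\,|z - \lambda| \le 2t, \qquad t \le 1 - |z^*| \le 3t.
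$$
Hence $U(z^*) \le 27\eta \le 1/4$ by \eqref{eqH}, and $|D(z^*)| \ge 1/2$ by \eqref{eqtriv}. Apply Lemma \ref{l3} to $q = E(\cdot,y)$, with $M$ given by Lemma \ref{l2}. As $4\sqrt{27} < 25$, we obtain
$$
|E(z,y)| \le \theta\,(x+1)\,nN(z)N(y), \qquad \text{where } x = \frac{\sqrt{k(y,y)}}{\sqrt n\,N(y)}.
$$
For $z = y$, this and \eqref{eqtriv} give $x^2 \le 1 + \theta(x+1) \le x+2$, that is, $x \le 2$. Therefore,
$$
|E(z,y)| \le 3\theta\,nN(z)N(y), \qquad z,y \in B(\zeta,t).
$$
In particular, $|E(\zeta,\zeta)| \le 3\theta n$ and $k(\zeta,\zeta) = n + E(\zeta,\zeta) \ge n/2$. Since $N \le e^A$ on $B(\zeta,t)$, for all $z$, $y$ in this disk we have
\begin{equation}\label{eqscale}
|R_n(z,y)| = \frac{\bigl|E(z,y) - \frac1n k_{m,n}(z,y)E(\zeta,\zeta)\bigr|}{k(\zeta,\zeta)} \le 12\theta e^{2A} = 300e^{4A}\sqrt{\eta}.
\end{equation}

\medskip

We now pass from the scale $t$ to the scale $\delta \le t$. The function
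$$
s \mapsto R_n\bigl(\zeta + s(z_1 - \zeta),\; \zeta + \bar s(z_2 - \zeta)\bigr)
$$
is a polynomial in $s$. It vanishes at $s=0$ and obeys the bound \eqref{eqscale} for $|s| \le t/\delta$. The Schwarz lemma at $s=1$ gives
$$
|R_n(z_1,z_2)| \le 300e^{4A}\,\frac{\delta}{t}\,\sqrt{\eta}.
$$
On the other hand, \eqref{eqH} shows that $U_\beta(\lambda) \le (4t/\delta)\,U_\beta((1-\delta)\zeta)$ for every $\beta \in \C$. Minimizing over $\beta$ and using Lemma \ref{l1}, we find
$$
\eta \le \frac{4t}{\delta}\Bigl(1 - e^{-\K_\mu((1-\delta)\zeta)}\Bigr) \le \frac{4t}{\delta}\,\K_\mu\bigl((1-\delta)\zeta\bigr).
$$
The last two displays yield \eqref{eqstrong}, and hence \eqref{eqmain} with $c = 600$. \qed

\begin{thebibliography}{99}

\bibitem{AMT} M.~Alexis, G.~Mnatsakanyan, and C.~Thiele, \emph{One sided orthogonal polynomials and a pointwise convergence result for $SU(2)$-valued nonlinear Fourier series}, arXiv:2507.05124 (2025).

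\bibitem{B21} R.~Bessonov, \emph{Entropy function and orthogonal polynomials}, J. Approx. Theory \textbf{272} (2021); arXiv:2104.11196.

\bibitem{Bes} R.~Bessonov, \emph{On rate of convergence for universality limits}, Integral Equations Operator Theory \textbf{96} (2024); arXiv:2306.13722.

\bibitem{BD} R.~Bessonov and S.~Denisov, \emph{Zero sets, entropy, and pointwise asymptotics of orthogonal polynomials}, J. Funct. Anal. \textbf{280} (2021).

\bibitem{BN} R.~Bessonov and A.~Nicolau, \emph{From local to global asymptotic behaviour of orthogonal polynomials}, arXiv:2606.04640 (2026).

\bibitem{ELS} B.~Eichinger, M.~Luki\'c, and B.~Simanek, \emph{An approach to universality using Weyl $m$-functions}, arXiv:2108.01629 (2021).

\bibitem{Fin} E.~Findley, \emph{Universality for locally Szeg\H{o} measures}, J. Approx. Theory \textbf{155} (2008), 136--154.

\bibitem{Gar} J.~Garnett, \emph{Bounded analytic functions}, Academic Press, New York, 1981.

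\bibitem{Lub} D.~Lubinsky, \emph{A new approach to universality limits involving orthogonal polynomials}, Ann. of Math. (2) \textbf{170} (2009), 915--939.

\bibitem{MNT} A.~M\'at\'e, P.~Nevai, and V.~Totik, \emph{Szeg\H{o}'s extremum problem on the unit circle}, Ann. of Math. (2) \textbf{134} (1991), 433--453.

\end{thebibliography}

\end{document}
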